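\documentclass[10pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Zed}{\mathfrak Z}
\newcommand{\Nilp}{\mathbf{Nilp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
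\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[A short proof of Sankaran's formula]{A short proof of Sankaran's formula for improper intersections of Kudla--Rapoport divisors}
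\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sankaran identified the arithmetic degrees of certain Kudla--Rapoport cycles, possibly of positive dimension, on an integral model of a unitary Shimura curve with Fourier coefficients of the central derivative of an Eisenstein series on $U(2,2)$. We give a short proof of his theorem. The vertical intersection numbers are read off from the Euler characteristic of a finite tree, and the Whittaker function at a prime of bad reduction is obtained from the unramified one by interpolation at three points. The argument applies to every inert prime, including $2$.
\end{abstract}
\maketitle

\section{Introduction}

Kudla and Rapoport \cite{KR11, KR14} introduced special cycles on moduli spaces of principally polarized abelian varieties with an action of an imaginary quadratic order. They related the degrees of zero-dimensional cycles to the derivative of an incoherent Eisenstein series. Sankaran \cite{San} proved a version of this relation for abelian surfaces whose polarization is not principal. In his setting the moduli space has bad reduction, and the cycles may contain whole components of a fibre. The purpose of this paper is to give a simpler proof of his theorem.

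Here is the statement. Let $k$ be an imaginary quadratic field with ring of integers $o_k$ and class number $h(k)$, and let $d$ be a product of distinct inert primes. Write $\M_0$ for the stack over $o_k$ of elliptic curves $E$ with an $o_k$-action of signature $(1,0)$, equipped with their principal polarization $\lambda_E$. Write $\mathrm M^d$ for the stack of abelian surfaces $A$ with an $o_k$-action of signature $(1,1)$ and a polarization $\lambda_A$, such that the Rosati involution is conjugation on $o_k$, and $\ker\lambda_A$ is killed by $d$ and has order $d^2$. Over $\M=\M_0\times_{o_k}\mathrm M^d$, the module $\Hom_{o_k}(E,A)$ carries the Hermitian form
\begin{equation}\label{form}
 (x,y)=\lambda_E^{-1}\circ y^\vee\circ\lambda_A\circ x\ \in\ o_k .
\end{equation}
The stack $\Zed(t)$ classifies triples $(E,A,x)$ with $(x,x)=t$. For $T\in\Herm_2(o_k)$, the stack $\Zed(T)$ classifies triples $(E,A,\mathbf x)$ in which $\mathbf x=(x_1,x_2)$ has Gram matrix $(\mathbf x,\mathbf x)=T$. Both are finite and unramified over $\M$. If $t_1,t_2$ are the diagonal entries of $T$, then $\Zed(T)$ is open and closed in $\Zed(t_1)\times_\M\Zed(t_2)$. For positive definite $T$ one puts
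\[
 \widehat\deg\,\Zed(T)=\sum_{\mathfrak p\subset o_k}\chi\big(\Zed(T)_{\mathfrak p},\ \mathcal O_{\Zed(t_1)}\otimes^{\mathbb L}\mathcal O_{\Zed(t_2)}\big)\,\log\Nm\mathfrak p ,
\]
where the Euler characteristic is weighted by automorphisms, as usual on a stack. Let $\mathcal E(z,s)$ be Sankaran's Eisenstein series on the Hermitian half-space of genus $2$, whose definition is recalled in \S\ref{EisSec}. Let $\mathcal E_T'(z,s)$ be the derivative in $s$ of its $T$-th Fourier coefficient, and put $q^T=e^{2\pi i\tr(Tz)}$.

\begin{maintheorem}[\cite{San}]
Let $T\in\Herm_2(o_k)$ be positive definite, and assume that the set
\[
 \Diff(T)=\{\ell\nmid d \text{ inert}:\ \ord_\ell\det T\text{ is odd}\}\ \cup\ \{\ell\mid d:\ \ord_\ell\det T\text{ is even}\}
\]
is not empty. Then
\[
 \widehat\deg\,\Zed(T)\ q^T=\frac{2\,h(k)}{|o_k^\times|}\ \mathcal E'_T(z,0).
\]
\end{maintheorem}

The essential case is $\Diff(T)=\{p\}$ with $p\mid d$. The proof in \cite{San} starts from the equations of the local divisors found in \cite{San13}. It sums their intersection numbers over the Bruhat--Tits tree, in cases that depend on the relative position of two balls and on several parities. It then evaluates the analytic side using the density formulas of Hironaka and Nagaoka and the global Siegel--Weil formula. The case $p\nmid d$ is quoted from \cite{KR14}. The local identity has since been extended to all dimensions by deeper methods. Li and Zhang \cite{LZ} compare it with the self-dual case in one dimension higher, and Luo \cite{Luo} uses the modularity of generating series of divisors; see also \cite{Cho, CHZ, CHLZ}. The geometric arguments of \cite{KR11, San, LZ, Luo} assume that $p$ is odd.

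Our proof rests on three observations.
\begin{enumerate}
\item On the Drinfeld upper half-plane, the divisor $Z(x)$ is the positive part of the divisor of a meromorphic section $s_x$ of a fixed line bundle, and $s_x$ is linear in $x$. This determines $Z(x)$ without any equations (Proposition \ref{divisor}).
\item The vertex lattices containing an integral lattice form a finite tree. The fact that its Euler characteristic is $1$ evaluates the whole vertical contribution to an intersection number, for an arbitrary pair of vectors (Theorem \ref{badInt}).
\item On the big cell, the sections attached to a self-dual and to an almost self-dual lattice differ by a factor that takes only three values. One Whittaker function is therefore a three-term expression in the other (Proposition \ref{Whit}).
\end{enumerate}

The first two are carried out in \S\ref{LocSec}, which ends with a brief treatment of $p\nmid d$, and the third in \S\ref{WhitSec}. In \S\ref{GlobSec} we write each side of the Main Theorem as a local factor times the cardinality of one finite set of lattices. We use no result of \cite{San} or \cite{San13}, no known case of the Kudla--Rapoport conjecture, no density formula, and no global Siegel--Weil formula. Besides standard facts on Hermitian forms, abelian schemes and Eisenstein series, we quote Grothendieck--Messing theory, the moduli description of the Drinfeld half-plane \cite{KRD} and, for $p\nmid d$, two facts on isogenies of elliptic curves \cite{Gross, KM}. Each is stated where it is used.

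Several ingredients have precedents. The decomposition of $Z(x)$ is, for odd $p$, Theorem 3.14 of \cite{San13}; only its proof here differs. The obstruction to lifting $x$ is used as an equation for $Z(x)$ in \cite{KR11, How}, and for orthogonal cycles on Drinfeld spaces in \cite{HZ}. Linear relations akin to (iii) appear in \cite{Cho, CHLZ} for Hermitian densities and in \cite{Dic} for Siegel Eisenstein series of squarefree level. The argument of \S\ref{GoodSec} follows the method of \cite{KR11}, and the normalization of measures in \S\ref{WhitSec} is also that of \cite{Luo}.

\subsection*{Notation}
The dual of a Hermitian lattice $L$ is $L^\sharp$, and $L$ is \emph{integral} if $L\subset L^\sharp$. We write $L_T$ for the free lattice with Gram matrix $T$, over $o_k$ or a completion of it, and $V_T=L_T\otimes\Q$. In the local case, $N(T,L)$ is the number of lattices in $V_T$ that contain $L_T$ and are isometric to $L$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

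The letter $p$ denotes an inert prime, possibly $2$, and $o=o_{k,p}$. Every Hermitian $o$-lattice has an orthogonal basis \cite{Jac}, and every element of $\Z_p^\times$ is a norm. So in rank two there is, up to isometry, one self-dual lattice $L^+$, with Gram matrix $\diag(1,1)$, and one \emph{almost self-dual} lattice $L^-$, with Gram matrix $\diag(1,p)$. For non-singular $T\in\Herm_2(o)$ put $\nu=\nu(T)=\nu(L_T)=\ord_p\det T$, and let $c=c(T)$ be the least valuation of an entry of $T$. The space $V_T$ is split exactly when $\nu$ is even. Define
\begin{equation}\label{mu}
 \mu_p(T)=\begin{cases}
 \frac\nu2+1-N(T,L^+), & \nu\text{ even},\\[3pt]
 \sum_{j=0}^{c}p^j\left(\frac{\nu+1}2-j\right), & \nu\text{ odd}.
 \end{cases}
\end{equation}

\section{Local Kudla--Rapoport cycles}\label{LocSec}

Let $\F$ be an algebraic closure of $o/p$, let $W=W(\F)$, and let $\Nilp$ be the category of $W$-schemes on which $p$ is locally nilpotent. Let $Y$ be the $p$-divisible group of a point of $\M_0(W)$, and $\Y$ its special fibre.

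We consider $p$-divisible groups $X$ of height $4$ with an $o$-action of signature $(1,1)$ and a polarization $\lambda$ whose Rosati involution is conjugation on $o$. There are two cases: either $\ker\lambda$ has order $p^2$ and is killed by $p$, or $\lambda$ is principal. In each case we fix a supersingular such group $\X$ over $\F$. In the first case it is the framing object of \cite{KRD}. In the second it is $o\otimes_{\Z_p}\Y$, with $o$ acting on the first factor, polarized by means of the trace form of $o$.

\begin{definition}
Consider the functor on $\Nilp$ that classifies such groups $X$ over $S$, together with an $o$-linear quasi-isogeny to $\X$ over $S\otimes_W\F$ that respects the polarizations. It is a formal scheme \cite{RZ}, which we call $\D$ in the first case and $\N$ in the second. Give $\V=\Hom_o(\Y,\X)\otimes\Q$ the form \eqref{form}. For $x\in\V$, let $Z(x)$ be the closed formal subscheme on which $x$ lifts to a homomorphism $Y\to X$.
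\end{definition}

For divisors $Z,Z'$ whose intersection is a proper scheme over some $W/p^n$, put $\la Z,Z'\ra=\chi(\mathcal O_Z\otimes^{\mathbb L}\mathcal O_{Z'})$. This pairing is symmetric and bilinear, and it equals $\deg\mathcal O(Z')|_Z$ if $Z$ is a projective curve over $\F$; see \cite[\S4]{KR00}.

Write $\DD(X)$ for the covariant Dieudonn\'e crystal of $X$ evaluated on the base, and $\Fil X$ for the kernel of $\DD(X)\to\Lie X$. We use Grothendieck--Messing theory in the following form.

\begin{quote}
(GM) Let $p$ be nilpotent in a ring $R$, and let $J\subset R$ be a nilpotent ideal with divided powers. Lifts to $R$ of a formal $p$-divisible group over $R/J$ correspond to lifts of $\Fil$ to the value of its crystal on $R$. A homomorphism lifts if and only if the induced map of crystals respects the lifted filtrations.
\end{quote}
For nilpotent divided powers this is in \cite{Mes}. For formal groups nilpotence of the divided powers is not needed, by \cite[Theorem 48]{Zink} and the equivalence between formal $p$-divisible groups and nilpotent displays \cite{Zink, Lau}. So we may take $J=pR$ even if $p=2$.

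The two embeddings $o\to W$ split all these modules into parts of degree $0$ and $1$. We number them so that $(\Lie Y)_0=0$. Then $\Fil Y=\DD(Y)_0=We$, and $e$ can be chosen to be fixed by $\tau=\mathsf V^{-1}\mathsf F$, where $\mathsf F$ and $\mathsf V$ are Frobenius and Verschiebung. The Dieudonn\'e module of $\Y$ has the basis $e,\mathsf V^{-1}e$. Hence $x\mapsto x(e)$ identifies $\V$ with the $\tau$-invariants in the degree $0$ part of the isocrystal of $\X$, and identifies that part with $\V_W=\V\otimes_oW$. Up to a unit, the form on $\V$ becomes $p^{-1}\la x,\mathsf Fy\ra_\lambda$, where $\la\ ,\ \ra_\lambda$ is the polarization form. An $\F$-point $z$ with Dieudonn\'e module $M_0\oplus M_1$ gives two lattices
\[
 B'_z=\mathsf VM_1\ \subset\ B_z=M_0
\]
in $\V_W$, with quotient of length one. Since $x(e)\in\mathsf VM_1$ implies $x(e)\in M_0$, we have
\begin{equation}\label{points}
 z\in Z(x)\iff x\in B'_z .
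\end{equation}

\subsection{Divisors on the Drinfeld upper half-plane}

We first treat $\D$. Call a lattice $\Lambda\subset\V$ a \emph{vertex} of type $0$ if $\Lambda=\Lambda^\sharp$, and of type $2$ if $\Lambda=p\Lambda^\sharp$. These are the duals of the vertex lattices of \cite{KRD, San}. Two vertices are \emph{neighbours} if one strictly contains the other. The form, divided by $p$ in type $2$, makes $\Lambda/p\Lambda$ a non-degenerate Hermitian plane over $\F_{p^2}$. The neighbours $\Lambda'$ of $\Lambda$ correspond to its $p+1$ isotropic lines: the line is $\Lambda'/p\Lambda$ in type $0$ and $p\Lambda'/p\Lambda$ in type $2$.

\begin{theorem}[{\cite[Theorem 1.2 and \S2]{KRD}}]\label{KRDthm}
For every $p$, the formal scheme $\D$ is Deligne's model of the Drinfeld upper half-plane. In particular it is $p$-adic, regular, and semistable of relative dimension one over $W$. The space $\V$ is split, and its vertices form the Bruhat--Tits tree of $SU(\V)\simeq SL_2(\Q_p)$. The special fibre is a union of projective lines $\PP_\Lambda$, whose dual graph is equivariantly identified with this tree. As $z$ runs over $\PP_\Lambda(\F)$:
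\begin{enumerate}
\item in type $0$, $B_z=\Lambda_W$ and $B'_z$ runs over all its sublattices of colength one;
\item in type $2$, $B'_z=\Lambda_W$ and $B_z$ runs over all lattices containing it with colength one.
\end{enumerate}
\end{theorem}

In both types, $B_z$ has the covolume of a self-dual lattice, and
\begin{equation}\label{sandwich}
 B'_z\subset\Lambda_W\subset B_z\quad\text{for }z\in\PP_\Lambda(\F),\qquad\qquad \bigcap_{z\in\PP_\Lambda(\F)}B'_z=p\Lambda_W^\sharp .
\end{equation}
Let $\LL=(\Lie X)_0$, a line bundle on $\D$. Its fibre at a $W$-point $\tilde z$ lifting $z$ is $\LL_{\tilde z}=B_z/\Fil_{\tilde z}$, where $\Fil_{\tilde z}$ is a direct summand of rank one with $\Fil_{\tilde z}+pB_z=B'_z$.

\begin{lemma}\label{section}
The ideal of $Z(x)$ is locally principal. There are sections $s_x$ of $\LL[1/p]$, linear and $SU(\V)$-equivariant in $x\in\V$, with the following properties.
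\begin{enumerate}
\item On an affine open whose special fibre lies in $Z(x)$, the section $s_x$ is regular and its zero scheme is $Z(x)$. On any affine open, this applies to $p^nx$ for large $n$.
\item At a $W$-point $\tilde z$, the value $s_x(\tilde z)$ is the class of $x$ in $\LL_{\tilde z}[1/p]$. If $x\in B'_z$, then $\tilde z^*Z(x)$ is the zero scheme of $s_x(\tilde z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (GM), the only obstruction to lifting an $o$-linear map $Y\to X$ is the image of $e$ in $\LL$. Let $(R,\mathfrak m)$ be an Artinian quotient of the local ring at a point of $Z(x)$, and let $I\subset R$ be the ideal of $Z(x)$. Applying this remark to the square-zero thickening $R/\mathfrak mI\to R/I$ shows that $I/\mathfrak mI$ has one generator. The first claim follows by Nakayama's lemma and passage to the limit.

Now let $\Spf R$ be an affine open. For large $n$, the quasi-homomorphism $p^nx$ is a homomorphism over $R/p$, and so it induces a map $\DD(Y_R)\to\DD(X_R)$. Let $s_x$ be $p^{-n}$ times the image of $e$ in $\LL$. This is independent of $n$ and compatible with base change. Both (i) and (ii) follow from (GM) for the ideal $(p)$.
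\end{proof}

For $x\neq0$ and a vertex $\Lambda$, put
\[
 m(x,\Lambda)=\max\{i\in\Z:\ p^{-i}x\in\Lambda^\sharp\},\qquad
 \kappa(\Lambda)=\begin{cases}1&\text{in type }0,\\-p&\text{in type }2.\end{cases}
\]
Let $\bar x\subset\Lambda/p\Lambda$ be the line spanned by a primitive multiple of $x$. Suppose that $(x,x)\neq0$, and let $x_0\in p^{\Z}x$ have norm of valuation $0$ or $1$. Since $\V$ is split, there is a vector $y_0\perp x$ whose norm has the same valuation. Then $\Lambda_x=ox_0\oplus oy_0$ is the unique vertex in which $\bar x$ is anisotropic.

\begin{proposition}\label{divisor}
Suppose that $(x,x)\in\Z_p\setminus\{0\}$. Then
\[
 Z(x)=H_x+\sum_\Lambda\max\{m(x,\Lambda),0\}\ \PP_\Lambda ,
\]
where $H_x$ is the image of a $W$-point $\tilde z$ that meets $\PP_{\Lambda_x}$ and has $\Fil_{\tilde z}=Wx_0$. Moreover,
\begin{equation}\label{PZ}
 \la\PP_\Lambda,Z(x)\ra=\kappa(\Lambda)\,[x\in\Lambda].
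\end{equation}
\end{proposition}

\begin{proof}
\emph{The vertical part of $\dv s_x$.} Let $\ord_\Lambda s_x$ be the order of $s_x$ along $\PP_\Lambda$. It is the valuation of $s_x(\tilde z)$ at a $W$-point through a general point $z$ of $\PP_\Lambda$. The lattice $\Lambda_W^\sharp$ is $B_z$ or $p^{-1}B'_z$, so in both types it maps onto $\LL_{\tilde z}$. Hence $\ord_\Lambda s_x\geq0$ for $x\in\Lambda^\sharp$, and the $x$ with $\ord_\Lambda s_x>0$ define a proper subspace of $\Lambda^\sharp/p\Lambda^\sharp$. This subspace is preserved by the stabilizer $SL_2(\Z_p)$ of $\Lambda$, which acts irreducibly on $\Lambda^\sharp/p\Lambda^\sharp\simeq\F_{p^2}^2$. So it is zero. Thus for every $x\neq0$,
\[
 \dv s_x=H_x+\sum_\Lambda m(x,\Lambda)\,\PP_\Lambda
\]
with $H_x$ an effective divisor that is flat over $W$.

\emph{The horizontal part of $\dv s_x$.} If $x$ is isotropic, then $H_x=0$. Otherwise, by Lemma \ref{section}(i), a non-zero multiple of $x$ would lift to a map $f\colon Y\to X$ over the integers of a finite extension of $W[1/p]$. In characteristic zero, $f$ and its adjoint $f^*\colon X\to Y$ are non-zero on Lie algebras. As $(\Lie X)_1$ has rank one, this gives $f^*f\neq0$, contrary to $(x,x)=0$.

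For any $x\neq0$ and any neighbour $\Lambda'$ of $\Lambda$, the definition of $m$ gives
\[
 m(x,\Lambda')-m(x,\Lambda)=[\Lambda'\text{ corresponds to }\bar x]-[\Lambda\text{ has type }2].
\]
We have $\la\PP_\Lambda,\PP_{\Lambda'}\ra=1$, and $\la\PP_\Lambda,\PP_\Lambda\ra=-(p+1)$ because the special fibre is principal. Summing over the neighbours, we obtain
\[
 \deg\LL|_{\PP_\Lambda}=\la\PP_\Lambda,H_x\ra+\kappa(\Lambda)-[\bar x\text{ is anisotropic}].
\]
An isotropic $x$ shows that $\deg\LL|_{\PP_\Lambda}=\kappa(\Lambda)$. For $x$ as in the proposition we then get $\la\PP_\Lambda,H_x\ra=[\Lambda=\Lambda_x]$. So $H_x$ has degree one over $W$: it is a $W$-point $\tilde z$ through a point $z$ of $\PP_{\Lambda_x}$. Since $x_0\in B_z$ and $s_{x_0}(\tilde z)=0$, we have $x_0\in\Fil_{\tilde z}\subset B'_z\subset(\Lambda_x)_W$. As $x_0$ is primitive in $\Lambda_x$, it generates $\Fil_{\tilde z}$.

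\emph{The divisor $Z(x)$.} Locally, $Z(x)\subset Z(p^nx)=\dv(p^ns_x)$ for large $n$. So $Z(x)$ is a divisor whose horizontal part is at most $H_x$. It contains $H_x$ by Lemma \ref{section}(ii), because $x\in ox_0$. By \eqref{points} and \eqref{sandwich}, it contains $\PP_\Lambda$ exactly when $m(x,\Lambda)\geq1$. In that case the multiplicity is $m(x,\Lambda)$, by Lemma \ref{section}(i).

Finally, if $x\notin\Lambda$, then $Z(x)$ misses $\PP_\Lambda$ by \eqref{points} and \eqref{sandwich}. If $x\in\Lambda$, then $m(x,\cdot)\geq0$ at $\Lambda$ and at its neighbours, so $Z(x)=\dv s_x$ near $\PP_\Lambda$. This proves \eqref{PZ}.
\end{proof}

\subsection{Intersection numbers on the Drinfeld upper half-plane}

\begin{lemma}\label{Euler}
For every lattice $L\subset\V$ we have $\sum_{\Lambda\supset L}\kappa(\Lambda)=[L\text{ is integral}]$.
\end{lemma}

\begin{proof}
A vertex containing $L$ lies in $L^\sharp$. So the sum is finite, and it is empty unless $L$ is integral. If $L$ is integral it is not empty, since a maximal integral lattice in $\V$ is self-dual.

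The vertices containing $L$ form a connected set. Indeed, any two vertices lie on an apartment $\Lambda_j=p^{\lceil j/2\rceil}of_1\oplus p^{\lceil -j/2\rceil}of_2$, $j\in\Z$, where $f_1,f_2$ is a hyperbolic basis, and $\Lambda_i\cap\Lambda_l\subset\Lambda_j$ for $i\leq j\leq l$. So they form a finite tree, with $n_0$ vertices of type $0$ and $n_2$ of type $2$, say. A vertex of type $2$ is contained in all its neighbours, so this tree has $(p+1)n_2$ edges. Its Euler characteristic is $1=n_0+n_2-(p+1)n_2=n_0-pn_2$.
\end{proof}

\begin{theorem}\label{badInt}
Let $x,y$ be a basis of $\V$ whose Gram matrix $T$ is integral and has non-zero diagonal entries. Then on $\D$ we have $\la Z(x),Z(y)\ra=\mu_p(T)$.
\end{theorem}

\begin{proof}
Put $L_i=op^{-i}x+oy$, and let $n\geq0$ be maximal with $L_n$ integral. Then $\nu(L_n)=\nu(T)-2n$. By the definition of $m$,
\[
 \max\{m(x,\Lambda),0\}=\#\{i\geq0:\ p^{-i}x\in\Lambda\}-[\Lambda\text{ has type $0$ and }x\in\Lambda].
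\]
So \eqref{PZ} and Lemma \ref{Euler} give the vertical contribution:
\[
 \la Z(x)-H_x,\,Z(y)\ra=\sum_{i\geq0}\ \sum_{\Lambda\supset L_i}\kappa(\Lambda)-N(T,L^+)=n+1-N(T,L^+).
\]
It remains to show that $\la H_x,Z(y)\ra=\nu(L_n)/2$. Let $z$ be the closed point of $H_x$.

Suppose that $y\in\Lambda_x$. Then $L_n=ox_0+oy\subset B_z$. The intersection number is the valuation of $y$ in $B_z/Wx_0$: for $y\in B'_z$ this is Lemma \ref{section}(ii), and otherwise both numbers are zero. This valuation is the length of $B_z/(L_n)_W$. It equals $\nu(L_n)/2$, since $B_z$ has the covolume of a self-dual lattice.

Suppose that $y\notin\Lambda_x$. Then $z\notin Z(y)$, and we must show that $L_n$ is self-dual. Choose a self-dual $\Lambda\supset L_n$. By the maximality of $n$, the vector $x'=p^{-n}x$ is primitive in $\Lambda$. If $L_n\neq\Lambda$, then $y\in ox'+p\Lambda$. If $(x',x')$ had valuation $0$ or $1$, then $\Lambda_x$ would be $\Lambda$ or $ox'+p\Lambda$ respectively, and would contain $y$. So $p^2$ divides $(x',x')$, and hence $p$ divides $(x',y)$. But then $L_{n+1}$ is integral, a contradiction.
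\end{proof}

\subsection{The principally polarized case}\label{GoodSec}

\begin{theorem}\label{goodInt}
For $\N$ the space $\V$ is non-split. If $x,y$ is a basis of $\V$ with integral Gram matrix $T$, then $\la Z(x),Z(y)\ra=\mu_p(T)$.
\end{theorem}

For odd $p$ this is the rank two case of the main theorem of \cite{KR11}. We include a proof in order to cover $p=2$.

\begin{proof}
Let $(a_i)$ and $(a_i^*)$ be trace-dual bases of $o$. For a $p$-divisible group $G$, the rule $\phi\mapsto\sum a_i^*\otimes\phi a_i$ identifies $\Hom(Y,G)$ with $\Hom_o(Y,o\otimes G)$. It identifies $\V$ with the division algebra $\End(\Y)\otimes\Q$, and, because $\sum a_i^*a_i=1$, it identifies $(x,x)$ with the reduced norm. So $\V$ is anisotropic.

Let $z\in\N(\F)$. Modulo $p$, the two maps $\mathsf V\colon M_i\to M_{1-i}$ have rank one and their composite is nilpotent. So the image of one is the kernel of the other, which says that one $M_i$ is $\tau$-stable. By duality both are. Hence $B'_z=\Lambda_W$ and $B_z=\Lambda^\sharp_W$ for an almost self-dual lattice $\Lambda\subset\V$. The only such lattice is $\{x:(x,x)\in\Z_p\}$, so $\N$ has a single point. By (GM), deforming it amounts to lifting the line $(\Fil X)_0$, since $(\Fil X)_1$ is the annihilator of that line. As $\DD(o\otimes G)_0=\DD(G)$, the functor $G\mapsto o\otimes G$ is an isomorphism from the deformation space $\Spf W[[t]]$ of the $p$-divisible group $\Y$ onto $\N$.

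Let $\ord_p(x,x)=a\geq0$. Then $Z(x)$ is the locus where an isogeny of degree $p^a$ lifts to $Y\to G$. Since $\Y$ has only one subgroup of order $p^a$, taking kernels identifies $Z(x)$ with the scheme of finite flat subgroups $K\subset Y$ of order $p^a$. This scheme is finite and flat over $W$ by \cite[Theorem 6.8.1]{KM}, and its generic fibre is \'etale. So $Z(x)$ is defined by a monic polynomial in $t$, with one simple root for each subgroup $K\subset k_p/o$ of order $p^a$. Say that the root has \emph{level} $r$ if $K\simeq\Z/p^{j+r}\times\Z/p^j$. The levels are the $r\equiv a\bmod2$ with $0\leq r\leq a$, and there are $e_r$ roots of level $r$, where
\[
 e_0=1,\qquad e_r=p^r+p^{r-1}\quad(r\geq1).
\]
A root of level $0$ lies in $pW$. For $r\geq1$ the group $Y/K$ has endomorphism ring $\Z_p+p^ro$, so it is a quasi-canonical lifting of level $r$. By \cite[Proposition 5.3]{Gross}, its parameter $t$ has valuation $1/e_r$. Hence two roots of levels $r\neq r'$ differ by an element of valuation $1/e_{\max(r,r')}$.

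Suppose first that $x\perp y$, with norms of valuations $a$ and $a'$. Then $a+a'=\nu$ is odd and $\min(a,a')=c$. The length of $Z(x)\cap Z(y)$ is the valuation of the resultant, which is $\sum e_{\min(r,r')}$, summed over the levels $r$ of $x$ and $r'$ of $y$. The coefficient of $p^j$ in this sum counts the pairs with $\min(r,r')\in\{j,j+1\}$. There are none for $j>c$. For $0\leq j\leq c$ there are $\lfloor\frac{a-j}2\rfloor+\lfloor\frac{a'-j}2\rfloor+1=\frac{\nu+1}2-j$. So the length is $\mu_p(T)$.

The scheme $Z(x)\cap Z(y)$ depends only on the lattice $ox+oy$, so it has length $\mu_p(T)$ for every basis. As it is Artinian, its two equations form a regular sequence, and there are no higher Tor terms.
\end{proof}

\section{Closed formulas for local Whittaker functions}\label{WhitSec}

Let $G=U(2,2)$, and write $n(b)=\sm{1&b\\&1}$, $m(a)=\sm{a&\\&{}^t\bar a^{-1}}$ and $w=\sm{&1\\-1&}$. Let $\psi$ be the standard character of $\A/\Q$, and let $\eta$ be a unitary character of $\A_k^\times/k^\times$ that is trivial on $\A^\times$.\footnote{This is the condition that the Weil representation requires in even dimension. The coefficients $\mathcal E_T(z,s)$ below do not depend on $\eta$.}

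Let $v$ be a place of $\Q$ and $V$ a Hermitian plane over $k_v$. Give $V^2$ and $\Herm_2(k_v)$ the measures that are self-dual for $\psi_v(\tr_{k/\Q}\tr(\mathbf x,\mathbf y))$ and $\psi_v(\tr bT)$. In the Weil representation $\omega$ on Schwartz functions $\varphi$ on $V^2$, the element $n(b)$ multiplies by $\psi_v(\tr b(\mathbf x,\mathbf x))$, and $w$ acts by the Fourier transform. No Weil index appears. Indeed, as a quadratic space $V$ is similar to a quaternion algebra, so its index is $\pm1$ and that of $V^2$ is $1$. The standard section and the Whittaker function of $\varphi$ are
\[
 \Phi_\varphi(g,s)=(\omega(g)\varphi)(0)\,|\Nm\det a(g)|_v^{s/2},\qquad
 W_T(g,s,\Phi_\varphi)=\int_{\Herm_2(k_v)}\Phi_\varphi(wn(b)g,s)\,\psi_v(-\tr Tb)\,db ,
\]
where $m(a(g))$ is the Levi part of $g$ in the Iwasawa decomposition. The variable $s$ is scaled as in \cite{KR14, San}. For non-singular $T$, the integral converges for large $\mathrm{Re}(s)$ and continues to an entire function, locally uniformly in $T$; see \cite[\S8]{KR14} and the references there. For a lattice $L\subset V$, we write $\Phi_L$ for the section attached to the characteristic function of $L^2$, and $K_L\subset U(V)$ for the stabilizer of $L$.

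The group $U(V)$ acts simply transitively on each non-empty fibre of $\mathbf x\mapsto(\mathbf x,\mathbf x)$ over a non-singular $T$. So the relation $d\mathbf x=dh\,dT$ defines a Haar measure $dh$ on $U(V)$. It is the same for all fibres, because $g\in GL_2(k_v)$ scales both $d\mathbf x$ and $dT$ by $|\Nm\det g|_v^2$. We use this measure throughout. The next lemma goes back to \cite{Weil}.

\begin{lemma}\label{localSW}
Let $T$ be non-singular. If $T=(\mathbf x,\mathbf x)$ with $\mathbf x\in V^2$, then $W_T(g,0,\Phi_\varphi)=\int_{U(V)}(\omega(g)\varphi)(h\mathbf x)\,dh$. If there is no such $\mathbf x$, then $W_T(g,0,\Phi_\varphi)=0$. In particular, for finite $v$,
\begin{equation}\label{count}
 W_T(1,0,\Phi_L)=\vol(K_L)\,N(T,L).
\end{equation}
\end{lemma}

\begin{proof}
By analytic continuation, $T\mapsto W_T(g,s,\Phi_\varphi)$ is for every $s$ the restriction to $\det T\neq0$ of the Fourier transform of the tempered distribution $b\mapsto\Phi_\varphi(wn(b)g,s)$. At $s=0$ we have
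\begin{equation}\label{bigcell}
 \Phi_\varphi(wn(b)g,0)=\int_{V^2}\psi_v(\tr b(\mathbf x,\mathbf x))\,(\omega(g)\varphi)(\mathbf x)\,d\mathbf x .
\end{equation}
This is the inverse Fourier transform of the fibre integral of $\omega(g)\varphi$, which is continuous on $\det T\neq0$. Fourier inversion gives the first two claims. For \eqref{count}, note that $h\mathbf x\in L^2$ exactly when the lattice $h^{-1}L$ contains both components of $\mathbf x$.
\end{proof}

Now let $v=p$ be inert, and put $\HH=\Herm_2(o)$, $X=p^{-s}$, $u=p^{-2}X$ and $W^\pm_T(s)=W_T(1,s,\Phi_{L^\pm})$. For non-singular $T\in\HH$ define
\[
 P_T(X)=\sum_{j=0}^{c(T)}(pX)^j\sum_{l=0}^{\nu(T)-2j}(-X)^l ,
\]
and put $P_T=0$ for $T\notin\HH$. Formula \eqref{Wplus} below is due to Nagaoka; see \cite[\S3]{San}. We prove it by a classical Gauss sum computation.

\begin{proposition}\label{Whit}
For non-singular $T\in\HH$,
\begin{align}
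 W_T^+(s)&=(1-u)(1+pu)\,P_T(X),\label{Wplus}\\
 W_T^-(s)&=p^{-3}(p+X)\,\big\{\,p+1-(p+X)P_T(X)+p(p+1)X^2P_{T/p}(X)\,\big\}.\label{Wminus}
\end{align}
Formula \eqref{Wplus} also holds for $T\notin\HH$.
\end{proposition}

\begin{proof}
Put $\delta(b)=\max\{0,-\ord_pb_{ij},-\ord_p\det b\}$. The $2\times2$ minors of the lower half of $wn(b)$ show that $|\Nm\det a(wn(b))|^{1/2}=p^{-\delta(b)}$. If $b$ is $GL_2(o)$-equivalent to $\diag(b_1,b_2)$, then $\delta(b)=\sum_i\max\{0,-\ord_pb_i\}$. We apply to \eqref{bigcell} the Gauss integral
\begin{equation}\label{Gauss}
 \int_o\psi_p(t\Nm a)\,da=(-p)^{\min\{0,\,\ord_pt\}}\qquad(t\in\Q_p).
\end{equation}
Since $(L^+)^2$ has volume $1$ and $(L^-)^2$ has volume $p^{-2}$, this gives
\begin{equation}\label{sections}
 \Phi_{L^+}(wn(b),s)=u^{\delta(b)},\qquad\Phi_{L^-}(wn(b),s)=p^{-2}(-p)^{r}u^{\delta(b)},\qquad r=\delta(b)-\delta(pb)\in\{0,1,2\}.
\end{equation}
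These functions are invariant under translation by $\HH$, so $W_T^\pm=0$ for $T\notin\HH$.

\emph{Proof of \eqref{Wplus}.} We have $u^{\delta(b)}=(1-u)\sum_{n\geq\delta(b)}u^n$. The condition $\delta(b)\leq n$ says that $b=p^{-n}\beta$ with $\beta\in\HH$ and $p^n\mid\det\beta$. Hence
\[
 W_T^+=(1-u)\sum_{n\geq0}(u/p)^n\sum_{t\bmod p^n}\ \sum_{\beta\in\HH/p^n\HH}\psi_p\big(p^{-n}(t\det\beta-\tr T\beta)\big).
\]
Write $n=i+j$ and $t=p^jt_0$ with $t_0\in(\Z/p^i)^\times$. Translating $\beta$ by $p^i\HH$ shows that the inner sum vanishes unless $T_j=p^{-j}T$ lies in $\HH$. In that case, with $T_j^{\mathrm{ad}}$ the adjugate matrix,
\[
 t_0\det\beta-\tr T_j\beta=t_0\det(\beta-t_0^{-1}T_j^{\mathrm{ad}})-t_0^{-1}\det T_j .
\]
By \eqref{Gauss}, the Gauss sum modulo $p^i$ of $t_0\det\beta=t_0(\beta_{11}\beta_{22}-\Nm\beta_{12})$ is $p^i(-p)^i$. So the inner sum is $p^{4j}(-p^2)^i\psi_p(-p^{-i}t_0^{-1}\det T_j)$, and
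\[
 W_T^+=(1-u)\sum_{j=0}^{c}(pX)^j\sum_{i\geq0}(-pu)^iR_i(\det T_j),\qquad R_i(a)=\sum_{t\in(\Z/p^i)^\times}\psi_p(p^{-i}ta).
\]
Since $R_0(a)+\dots+R_l(a)=p^l\,[p^l\mid a]$, the sum over $i$ equals $(1+pu)\sum_{l=0}^{\nu-2j}(-X)^l$.

\emph{Proof of \eqref{Wminus}.} For each of $r=0,1,2$ one checks that
\[
 (1-u)(-p)^r=(p+1)(1-u)(1+pu)\,[r=0]-p(1+pu)+p(p+1)u^{2-r}.
\]
We multiply by $u^{\delta(b)}$ and use \eqref{sections}, noting that $r=0$ exactly when $b\in\HH$:
\[
 p^2(1-u)\,\Phi_{L^-}(wn(b),s)=(p+1)(1-u)(1+pu)\,[b\in\HH]-(p+X)\,u^{\delta(b)}+p(p+1)u^2\,u^{\delta(pb)} .
\]
The Fourier transforms at $T\in\HH$ of $[b\in\HH]$, $u^{\delta(b)}$ and $u^{\delta(pb)}$ are $1$, $W_T^+$ and $p^4W_{T/p}^+$. Substituting \eqref{Wplus} gives \eqref{Wminus}.
\end{proof}

Following \cite{San}, we modify the section of the almost self-dual lattice:
\begin{equation}\label{star}
 \Phi^*_{L^-}(s)=\Phi_{L^-}(s)+\frac{p^s-p^{-s}}{2(1-p^2)}\,\Phi_{L^+}(s).
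\end{equation}
For a self-dual lattice $L$ at any prime we put $\Phi_L^*=\Phi_L$. The added term vanishes at $s=0$, so \eqref{count} also holds for $\Phi_L^*$.

\begin{corollary}\label{deriv}
Let $T\in\HH$ be non-singular. Let $L=L^-$ if $\nu(T)$ is even, and $L=L^+$ if $\nu(T)$ is odd. Then $W_T(1,0,\Phi_L^*)=0$ and
\[
 W'_T(1,0,\Phi_L^*)=\vol(K_L)\,\mu_p(T)\log p .
\]
\end{corollary}

\begin{proof}
The vanishing follows from \eqref{count}. Applying \eqref{count} and Proposition \ref{Whit} to the Gram matrices of $L^+$ and $L^-$ gives
\[
 \vol(K_{L^+})=(1-p^{-2})(1+p^{-1}),\qquad\vol(K_{L^-})=p^{-3}(p+1)^2 .
\]
Hence $P_T(1)=N(T,L^+)$, which we abbreviate to $N$. At $s=0$ we have $d/ds=-\log p\cdot d/dX$. If $\nu$ is odd, then $P_T(1)=0$ and $-P_T'(1)=\sum_jp^j(\frac{\nu+1}2-j)$, which is the claim.

Let $\nu$ be even. Term by term, $P_T(1)=1+p+\dots+p^c$ and $P_T'(1)=\frac\nu2P_T(1)$. So $pX^2P_{T/p}(X)$ has value $N-1$ and derivative $(\frac\nu2+1)(N-1)$ at $X=1$. The expression in braces in \eqref{Wminus} vanishes at $X=1$, and its derivative there is
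\[
 -N-(p+1)\tfrac\nu2N+(p+1)(\tfrac\nu2+1)(N-1)=-N-(p+1)\mu_p(T).
\]
Thus $(W_T^-)'(0)=p^{-3}(p+1)\{N+(p+1)\mu_p(T)\}\log p$. The second term of \eqref{star} contributes
\[
 \frac{\log p}{1-p^2}\,\vol(K_{L^+})\,N=-p^{-3}(p+1)N\log p .
\]
The sum is $p^{-3}(p+1)^2\mu_p(T)\log p$.
\end{proof}

\begin{remark}
For even $\nu$ the proof shows that $\mu_p(T)=\frac\nu2-p\,\frac{p^c-1}{p-1}$, which is the expression given in \cite{San}.
\end{remark}

\section{Global cycles and the Eisenstein series}\label{GlobSec}

Fix a positive definite $T\in\Herm_2(o_k)$ and a prime $p\in\Diff(T)$. We do not assume that $p$ is the only element of $\Diff(T)$.

\subsection{Preliminaries on Hermitian lattices}

Call a Hermitian $o_{k,\ell}$-lattice of rank two \emph{admissible} if it is self-dual and $\ell\nmid d$, or almost self-dual and $\ell\mid d$. Thus $\Diff(T)$ is the set of inert primes $\ell$ for which $V_{T,\ell}$ contains no admissible lattice. Let $\mathcal R_d$ be the finite set of genera $[L]$ of Hermitian $o_k$-lattices of signature $(1,1)$ that are admissible at every prime. Let $\mathcal S$ be the set of families $(M_\ell)_{\ell\neq p}$ of admissible lattices with $L_{T,\ell}\subset M_\ell\subset V_{T,\ell}$. It is finite, because $M_\ell\subset L_{T,\ell}^\sharp$, and it is empty if $|\Diff(T)|>1$.

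\begin{lemma}\label{genera}
We have $|\mathcal S|=\sum_{[L]\in\mathcal R_d}\prod_{\ell\neq p}N(T,L_\ell)$.
\end{lemma}

\begin{proof}
By the classification of Hermitian spaces by their local invariants, there is a space $V$ of signature $(1,1)$ that differs from $V_T$ exactly at $p$ and $\infty$. The space $V_p$ contains an admissible lattice, which is unique up to isometry. So for each family in $\mathcal S$ there is exactly one genus $[L]\in\mathcal R_d$ with $L_\ell\simeq M_\ell$ for all $\ell\neq p$. The product counts the families that belong to $[L]$.
\end{proof}

\subsection{$p$-adic uniformization and arithmetic degrees}

\begin{theorem}\label{geom}
We have $\displaystyle\widehat\deg\,\Zed(T)=\frac{h(k)}{|o_k^\times|}\,|\mathcal S|\,\mu_p(T)\log p^2$.
\end{theorem}

\begin{proof}
At a geometric point of $\Zed(T)$, the map $\mathbf x\colon E^2\to A$ is an isogeny that pulls $\lambda_A$ back to the polarization $\lambda_T$ defined by $T$. For $\ell$ different from the characteristic, $\mathbf x$ identifies
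\[
 M_\ell(A)=\Hom_{o_k}(\Ta_\ell E,\Ta_\ell A)
\]
with a lattice in $V_{T,\ell}$. The Tate module $\Ta_\ell A$ is $M_\ell(A)\otimes\Ta_\ell E$, and the $\ell$-part of $\ker\lambda_A$ is isomorphic to $M_\ell(A)^\sharp/M_\ell(A)$. So the condition on $\ker\lambda_A$ at $\ell$ says that $M_\ell(A)$ is admissible. As $p\in\Diff(T)$, the characteristic must be $p$. Since $\Zed(T)$ is of finite type, $p$ is nilpotent on it.

The stack $\M_0$ is finite \'etale over $o_k$, and $\M_0\otimes W$ is a disjoint union of $h(k)$ copies of $[\Spec W/o_k^\times]$; see \cite{KRY}. It therefore suffices to show that the fibre $\Zed(T)_E$ over each $E\in\M_0(W)$ contributes $|\mathcal S|\,\mu_p(T)$ to the Euler characteristic.

Take $Y=E[p^\infty]$ in \S\ref{LocSec}. Let $\mathcal X=\D$ if $p\mid d$, and $\mathcal X=\N$ otherwise. In both cases $\V\simeq V_{T,p}$, so $\V$ has a basis $\mathbf y=(y_1,y_2)$ with Gram matrix $T$. We view it as a quasi-isogeny $\Y^2\to\X$. Let $\widetilde\M$ be the functor on $\Nilp$ of pairs $(A,\mathbf x)$, where $A\in\mathrm M^d(S)$ and $\mathbf x\colon E_S^2\to A$ is an $o_k$-linear \emph{quasi}-isogeny with $\mathbf x^*\lambda_A=\lambda_T$. Quasi-isogenies lift uniquely along nilpotent thickenings, so $\widetilde\M$ is formally \'etale over $\mathrm M^d\otimes W$.

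An abelian scheme with a quasi-isogeny from $E_S^2$ is the same as a lattice in the prime-to-$p$ rational Tate module of $E^2$, together with a $p$-divisible group with a quasi-isogeny from $Y_S^2$; see \cite[Chapter 6]{RZ}. The conditions defining $\mathrm M^d$ can be checked on these data, and $\lambda_T$ is positive because $T$ is. Hence
\[
 (A,\mathbf x)\longmapsto\big((M_\ell(A))_{\ell\neq p},\ (A[p^\infty],\,\mathbf y\circ\mathbf x^{-1})\big)
\]
is an isomorphism $\widetilde\M\simeq\coprod_M\mathcal X$. Here $M$ runs over the families of admissible lattices $M_\ell\subset V_{T,\ell}$, $\ell\neq p$, that equal $L_{T,\ell}$ for almost all $\ell$.

Now $\Zed(T)_E$ is the locus in $\widetilde\M$ where $x_1$ and $x_2$ are homomorphisms. It meets only the copies of $\mathcal X$ with $M\in\mathcal S$. On such a copy, the locus where $x_i$ is a homomorphism is $Z(y_i)$, which is formally \'etale over $\Zed(t_i)\otimes W$. So $\Zed(T)_E$ consists of $|\mathcal S|$ copies of $Z(y_1)\cap Z(y_2)$, and on each the Tor sheaves of $\Zed(t_1)$ and $\Zed(t_2)$ pull back to those of $Z(y_1)$ and $Z(y_2)$. By Theorems \ref{badInt} and \ref{goodInt}, each copy contributes $\mu_p(T)$.
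\end{proof}

\subsection{Fourier coefficients of the Eisenstein series}\label{EisSec}

We recall the definition of $\mathcal E(z,s)$ from \cite[\S4.3]{San}. Let $\Phi_\infty$ be the standard section of the Gaussian $\varphi_\infty(\mathbf x)=e^{-2\pi\tr(\mathbf x,\mathbf x)}$ for the positive definite plane over $\C$, and let $K_\infty\simeq U(2)$ be the isometry group of that plane. For $[L]\in\mathcal R_d$ put $\Phi^*_L=\Phi_\infty\otimes\bigotimes_\ell\Phi^*_{L_\ell}$. For $z=b+i\,a\,{}^t\bar a$ in the Hermitian half-space, put $g_z=n(b)m(a)\in G(\mathbb R)$ and $j(z)=\eta_\infty(\det a)\,|\det a|^2$. With $P$ the Siegel parabolic, the series are the analytic continuations of
\[
 \mathcal E(z,s,[L])=j(z)^{-1}\sum_{\gamma\in P(\Q)\backslash G(\Q)}\Phi_L^*(\gamma g_z,s),\qquad
 \mathcal E(z,s)=\sum_{[L]\in\mathcal R_d}C_{[L]}^{-1}\,\mathcal E(z,s,[L]).
\]
Here, with $\chi_k$ the quadratic character of $k$,
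\begin{equation}\label{CL}
 C_{[L]}=L(1,\chi_k)^{-1}\vol(K_\infty)\prod_\ell L_\ell(1,\chi_k)\vol(K_{L_\ell}).
\end{equation}

In \cite{San} the volumes in \eqref{CL} are taken with respect to gauge forms, but our measures give the same constant. To see this, put $V=L\otimes\Q$. The gauge form used at the finite places is the quotient of rational translation-invariant top forms $\alpha$ on $V^2$ and $\beta$ on $\Herm_2(k)$. At infinity, $\alpha$ is replaced by the form on $V_T^2$ that corresponds to it under an isometry over $\overline\Q$. The self-dual measures are $|D_\alpha|_v^{1/2}|\alpha|_v$ and $|D_\beta|_v^{1/2}|\beta|_v$, where $D_\alpha,D_\beta\in\Q^\times$ are the discriminants of the two bilinear forms with respect to $\alpha$ and $\beta$. An isometry preserves $D_\alpha$. So at each place the two measures differ by the factor $|D_\alpha/D_\beta|_v^{1/2}$, and the product of these factors is $1$.

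\begin{theorem}\label{eis}
We have $\mathcal E'_T(z,0)=|\mathcal S|\,\mu_p(T)\log p\cdot q^T$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be a sufficiently large finite set of primes, containing $p$. Since $T$ is non-singular, the Fourier coefficient has the Euler product
\[
 \mathcal E_T(z,s,[L])=\frac{j(z)^{-1}\,W_T(g_z,s,\Phi_\infty)}{L^\Sigma(s+1,\chi_k)\,\zeta^\Sigma(s+2)}\ \prod_{\ell\in\Sigma}W_T(1,s,\Phi^*_{L_\ell}),
\]
the Whittaker function at each $\ell\notin\Sigma$ being $L_\ell(s+1,\chi_k)^{-1}\zeta_\ell(s+2)^{-1}$; see \cite[\S8]{KR14} or \cite{Tan}. For $\ell\notin\Sigma$ we have $N(T,L_\ell)=1$, so \eqref{count} gives $\vol(K_{L_\ell})=L_\ell(1,\chi_k)^{-1}\zeta_\ell(2)^{-1}$. Therefore
\[
 C_{[L]}=\frac{\vol(K_\infty)}{L^\Sigma(1,\chi_k)\,\zeta^\Sigma(2)}\ \prod_{\ell\in\Sigma}\vol(K_{L_\ell}).
\]
By Corollary \ref{deriv}, the factor at $p$ vanishes at $s=0$ and has derivative $\vol(K_{L_p})\,\mu_p(T)\log p$. So the other factors are needed only at $s=0$, where Lemma \ref{localSW} evaluates them. At $\ell\neq p$ the value is $\vol(K_{L_\ell})\,N(T,L_\ell)$. At infinity it is $\vol(K_\infty)\,j(z)\,q^T$, because $(\omega(g_z)\varphi_\infty)(\mathbf x)=j(z)\,q^{(\mathbf x,\mathbf x)}$. Hence
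\[
 \mathcal E'_T(z,0,[L])=C_{[L]}\ \prod_{\ell\neq p}N(T,L_\ell)\cdot\mu_p(T)\log p\cdot q^T .
\]
Divide by $C_{[L]}$, sum over $\mathcal R_d$, and apply Lemma \ref{genera}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose any $p\in\Diff(T)$. By Theorems \ref{geom} and \ref{eis},
\[
 \widehat\deg\,\Zed(T)\ q^T=\frac{2\,h(k)}{|o_k^\times|}\,|\mathcal S|\,\mu_p(T)\log p\cdot q^T=\frac{2\,h(k)}{|o_k^\times|}\ \mathcal E_T'(z,0).\qedhere
\]
\end{proof}

\end{document}
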